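\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\P{{\sf P}}
\def\J{{\sf J}}
\def\Scal{{\sf Scal}}
\def\bbR{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cU{{\mathcal U}}
\let\d=\delta
\let\e=\varepsilon
\let\l=\lambda
\let\s=\sigma
\let\w=\omega
\let\nd=\nabla
\let\G=\Gamma
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\Om}[1]{\Omega^{(#1)}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\nn}[1]{(\ref{#1})}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\itemi}[1]{{\rm(#1)}}

\begin{document}

\title[The variational $\sigma_k$-Yamabe problem]{Failure of existence and
uniqueness for the variational form of the $\sigma_k$-Yamabe problem}
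\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The renormalised volume coefficient $v_k$ is the standard variational
substitute for $\s_k(\P)$. In every even dimension $n\ge6$ we construct
open sets of conformal classes which contain admissible metrics, but no
admissible metric with $v_{n/2}$ constant. They accumulate, in
$C^{n-3,\alpha}$, at every positive Einstein metric. For $3\le k<n/2$ the
same construction shows that Aubin's strict inequality need not produce a
minimiser. In dimension 6 uniqueness fails as well.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $(M,g)$ be a closed connected Riemannian $n$-manifold with Schouten
tensor $\P$, and let $\G_k$ be the cone of symmetric matrices on which
$\s_1,\dots,\s_k$ are positive. The $\s_k$-Yamabe problem \cite{V} asks,
given that $\P\in\G_k$, for a conformal metric with $\s_k(\P)$ constant.
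For $2\le k\le n/2$, Sheng, Trudinger and Wang \cite{STW} solved it under
the assumption that the equation is variational. Branson and Gover
\cite{BG} then showed that for $k\ge3$ this assumption holds only in
locally flat conformal classes.

Chang and Fang \cite{CF} found a way to restore the variational
structure. The {\em renormalised volume coefficient} $v_k$ equals
$\s_k(\P)$ if $k\le2$ or if $g$ is locally conformally flat, and it is
variational in every conformal class. Graham \cite{Gr} proved that
\begin{equation}\label{prescribe}
v_k=\mbox{ constant}
\end{equation}
is still an equation of second order in the conformal factor. For $2k<n$
it is the Euler-Lagrange equation of
$$
\cF(g)=\Vol(g)^{(2k-n)/n}\int_Mv_k\,dv_g\,.
$$
For $2k=n$ the number $\cF(g)$ is a conformal invariant, and the action
is the renormalised volume. In that case \nn{prescribe} was proposed as a
higher dimensional uniformisation by Guillarmou, Moroianu and Schlenker
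\cite{GMS}, and was studied in the positive cone by Gursky and Streets
\cite{GS2}. In the positive cone in dimension 4 a solution exists
\cite{CGY}, and except on the round sphere it is unique up to scale
\cite{GS1}. For $k\ge3$, existence has been known in locally flat classes
\cite{GW,LL} and by perturbation from Einstein metrics \cite{GMS}; see
also \cite{CFG,CLY} and the recent account \cite{Case}.

We consider whether the theorem of \cite{STW} extends to \nn{prescribe}.
The variation of $v_k$ along $g^\bullet=2\w g$ has the form
$$
v_k^\bullet(\w)=-2k\w v_k-\nd_a(T^{ab}\nd_b\w),
$$
with $T$ a natural symmetric tensor \cite{Gr}. Call $g$ {\em admissible}
if $v_1,\dots,v_k>0$ and $T>0$, and {\em weakly admissible} if the
corresponding non-strict inequalities hold. For $k\le2$, and for Einstein
or locally conformally flat metrics, admissibility just means
$\P\in\G_k$. The answer is negative.

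\begin{thm}\label{crit}
Let $n=2k\ge6$ and $0<\alpha<1$, and let $g_0$ be an Einstein metric of
positive scalar curvature on $M$. Every $C^{n-3,\alpha}$ neighbourhood of
$g_0$ contains a nonempty $C^\infty$ open set of metrics $g$ such that
$[g]$ contains admissible metrics, but no weakly admissible metric with
$v_{n/2}$ constant.

If $n=6$ then $g_0$ may be any admissible metric, and $[g]$ contains no
solution of \nn{prescribe} at which the equation is elliptic.
\end{thm}

By contrast, the non-variational equation $\s_{n/2}(\P)=1$ is solvable in
every class which contains a metric with $\P\in\G_{n/2}$ \cite{LN}.
Theorem \ref{crit} comes from the following result, which shows that in
these classes $v_{n/2}$ cannot even be made roughly constant.

\begin{thm}\label{all}
Let $3\le k\le n/2$ and let $g_0$ be admissible. If $k\ge4$, suppose that
$g_0$ is Einstein or conformally flat on some nonempty open set. Let
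$E,\eta>0$ and $0<\alpha<1$. Every $C^{2k-3,\alpha}$ neighbourhood of
$g_0$ contains a nonempty $C^{2k-2}$ open set of smooth metrics $g$ such
that
\newline\itemi{i} $[g]$ contains an admissible metric with
$\cF<\cF(g_0)+\eta$;
\newline\itemi{ii} every weakly admissible $\wh g\in[g]$ satisfies
$\Vol(\wh g)^{2k/n}\max_Mv_k(\wh g)>E$.
\end{thm}

Thus for $3\le k<n/2$ the infimum of $\cF$ over the admissible metrics of
a class may lie strictly below the value of the round sphere and yet not
be attained. We stress that in this range solutions with $\cF>E$ are not
excluded; it is for $k=n/2$ that the nonexistence is complete. The
topology in both theorems cannot be raised by a full derivative. Indeed,
at a positive Einstein metric other than the round sphere the linearised
operator is a multiple of $\nd^*\nd-\Scal/(n-1)$. This is invertible, so
\nn{prescribe} is solvable in all $C^{2k-2,\alpha}$ close classes.

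The variational framework of \cite{GS2} led its authors to suggest that
for $k=n/2$ solutions are unique, as they are in dimension 4. This too is
false.

\begin{thm}\label{two}
There is a conformal class on $S^1\times S^2\times S^3$ containing two
admissible metrics with $v_3=1$ which are not homothetic.
\end{thm}

The obstruction behind Theorem \ref{all} comes from the terms which make
$v_k$ variational. A short wave of small amplitude in the metric adds a
large trace-free tensor to $T$. If the equation is to stay elliptic, the
conformal factor must have large Laplacian where the wave lives. An
admissible metric can arrange this by making $v_k$ large there. When
$v_k$ is bounded it cannot be done, because the contribution of the wave
to $v_k$ averages to zero.

Two known techniques enter the proof. One is the blow-up of a H\"older
quotient, used for gradient estimates by Y.Y.~Li \cite{Li} and X.-J.~Wang
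\cite{W}. The other is the theory of Hessian measures of Trudinger and
Wang \cite{TW1,TW2}.

\section{Background}\label{back}

Throughout, $3\le k\le n/2$. Symmetric tensors are regarded as matrices
in an orthonormal frame, and $\Delta=\nd^a\nd_a$. We write $[A]_m$ for
the array of $m\times m$ minors of $A$, and
$T_{m-1}(A)=\partial\s_m/\partial A$ for the Newton tensor.

We take the following facts from \cite{FG,Gr}. The ambient metric of $g$
is $2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho$, where
$g_\rho=g+2\rho\P+\cdots$, and the $v_j$ are defined by
$$
(\det g_\rho/\det g)^{1/2}=1+v_1\rho+v_2\rho^2+\cdots.
$$
With a prime denoting $\partial_\rho$, put $Q=\frac12g_\rho^{-1}g_\rho'$ and
$$
\Lambda^{(1)}=\tfrac12g_\rho''-\tfrac14g_\rho'g_\rho^{-1}g_\rho',\qquad
\Lambda^{(l+1)}=(\Lambda^{(l)})'-Q^t\Lambda^{(l)}-\Lambda^{(l)}Q.
$$
The tensors $\Om{l}=\Lambda^{(l)}|_{\rho=0}$ are trace-free for
$l\le k-1$. For $l\le k-2$ they are natural tensors of order $2l+2$ in
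$g$, the {\em extended obstruction tensors}, and they vanish where $g$ is
Einstein or conformally flat. The first is the Bach tensor divided by
$4-n$. The linearisation of $\Om{l}$ at the flat metric, applied to a
trace-free and divergence-free tensor $h$, is a nonzero multiple of
$\Delta^{l+1}h$.

If $\wh g=e^{-2u}g$, then the Schouten tensor of $\wh g$ is
$$
A=\P+\nd^2u+du\otimes du-\tfrac12|du|^2g,
$$
while only first derivatives of $u$ enter the change of $\Om{l}$:
\begin{equation}\label{trans}
\wh\Omega^{(l)}:=e^{-2lu}\Om{l}(\wh g)
=\Om{l}(g)+\sum_{i=1}^{2l}W^{(l,i)}(g)\cdot(du)^{\otimes i}.
\end{equation}
Here $W^{(l,i)}$ is a natural tensor of order $2l+2-i$.

Our first lemma is a form of Graham's structure theorem for $v_j$.

\begin{lem}\label{struct}
For $j\le k$ we have $v_j(\wh g)=e^{2ju}F_j(A)$, where, in a
$g$-orthonormal frame,
\begin{equation}\label{Fj}
F_j(A)=\s_j(A)+\sum_{m\le j-2}c_{j,m}\cdot[A]_m\,.
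\end{equation}
The coefficient $c_{j,m}$ is a universal polynomial in
$\wh\Omega^{(1)},\dots,\wh\Omega^{(j-2)}$, homogeneous of degree $j-m$
when $\wh\Omega^{(l)}$ is given degree $l+1$. The only term of $F_k$ which
contains $\wh\Omega^{(k-2)}$ is
$-\frac2{k!}\langle\wh\Omega^{(k-2)},A\rangle$. The tensor $T(\wh g)$ is
a positive multiple of $\partial F_k/\partial A$.
\end{lem}

{\bf Proof}: Let $Y'=YQ$ with $Y(0)=I$. Then $Y^tY=g_\rho$, so $v_j$ is
the $\rho^j$ coefficient of $\det Y$. Moreover
$$
Y''=\Omega(\rho)Y,\qquad Y'(0)=\P,\qquad
\Omega(\rho):=(Y^t)^{-1}\Lambda^{(1)}Y^{-1},
$$
and the recursion for $\Lambda^{(l)}$ says that
$\partial_\rho^{l-1}\Omega(0)=\Om{l}$. Hence $Y=Y_0+Y_1\P$, where up to
terms nonlinear in the $\Om{l}$,
$$
Y_0=I+\sum_l\frac{\rho^{l+1}}{(l+1)!}\,\Om{l},\qquad
Y_1=\rho I+\sum_l\frac{l\rho^{l+2}}{(l+2)!}\,\Om{l}.
$$
By the Cauchy-Binet formula, $\det Y$ is a linear combination of minors
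of $\P$. In $v_j$ the tensor $\Om{j-1}$ can enter only through its trace,
which is zero. The coefficient of $\langle\Om{k-2},\P\rangle$ in $v_k$ is
$(k-2)/k!-1/(k-1)!=-2/k!$. Now apply this to $\wh g$ and use
\nn{trans}.$\qquad\square$

In particular admissibility is an open, homogeneous, pointwise condition
on $(\P,\Om1,\dots,\Om{k-2})$. To compare it with the cones $\G_j$, put
$$
\l_j(A)=\sup\{t\in\bbR\mid A-tI\in\G_j\}.
$$
Recall \cite{CNS} that $\oG_j$ is a convex cone, and that on it $\s_m$
($m\le j$) increases when an element of $\oG_j$ is added. Also, deleting
one eigenvalue takes $\oG_j$ into the cone $\oG_{j-1}$ in $n-1$
variables.

\begin{lem}\label{cone}
There is $C=C(n)$ such that the following hold for $t>0$ and $j\le k$.
\newline\itemi{i} If $S\in\oG_{m+1}$ then $|[S]_m|\le C\s_m(S)$. If
$\l_j(S)\ge t$ then $t\s_{m-1}(S)\le C\s_m(S)$ for $1\le m\le j$.
\newline\itemi{ii} Let $F_1,\dots,F_j$ have the form \nn{Fj}, with
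$|c_{i,m}|\le t^{i-m}$. If $F_i(A)\ge0$ for all $i\le j$, then
$\l_j(A)\ge-Ct$. If $\l_j(A)\ge Ct$, then $F_j(A)\ge\frac12\l_j(A)^j$.
\end{lem}

{\bf Proof}: Let $s_1\ge\dots\ge s_n$ be the eigenvalues of
$S\in\oG_{m+1}$. Deleting $s_1,\dots,s_m$ in turn gives
$\s_m(S)\ge s_1\cdots s_m$ and $s_{m+1}+\dots+s_n\ge0$. So
$|s_i|\le ns_{m+1}$ for $i>m$, and the bound on the minors follows. For
the second claim of (i), expand both sides in powers of $t$ about $S-tI$;
all terms are nonnegative.

In (ii) we may take $t=1$. The first claim is trivial for $j=1$. By
induction, $S=A+CI$ has $\l_{j-1}(S)\ge1$. By (i), both
$\s_j(S)-\s_j(A)$ and the minors of $A$ of size at most $j-2$ are
$O(\s_{j-1}(S))$. Thus $\s_j(S)\ge-C\s_{j-1}(S)$. Since
$\s_j(S+aI)\ge\s_j(S)+a\s_{j-1}(S)$ for $a\ge0$, we get $S+aI\in\G_j$
once $a>C$. For the last claim, (i) gives
$|[A]_m|\le C\l_j(A)^{m-j}\s_j(A)$ for $m<j$, and
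$\s_j(A)\ge\l_j(A)^j$.$\qquad\square$

We will use one barrier twice. For $r\ge0$ and
$\varrho=(r^2+|x|^2)^{1/2}>0$,
\begin{equation}\label{barrier}
D^2\varrho^{1/8}\in\varrho^{1/8-2}\,\Sigma,\qquad
\Sigma:=\{\tfrac18(I-\tfrac{15}8\,y\otimes y)\mid|y|\le1\}.
\end{equation}
Since $k\le n/2$ we have $I-2y\otimes y\in\oG_k$ for $|y|\le1$. Hence
$\Sigma$ is a compact subset of the open cone $\G_k$.

The remaining two lemmas concern the limits of our blow-up. For
$\e\ge0$, consider on $\bbR^n$ the equation
\begin{equation}\label{limit}
\l_k(\cA_\e[w])=0,\qquad
\cA_\e[w]:=D^2w+\e\left(Dw\otimes Dw-\tfrac12|Dw|^2I\right).
\end{equation}
A continuous $w$ is a {\em viscosity solution} if, for smooth $\phi$, we
have $\cA_\e[\phi]\in\oG_k$ at local maxima of $w-\phi$, and
$\cA_\e[\phi]\notin\G_k$ at local minima. When $\e=0$, the first
condition alone says that $w$ is {\em $k$-convex}. Equivalently, the
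mollifications $w^\theta$ of $w$ have Hessian in $\oG_k$ \cite{TW2}.

\begin{lem}\label{liou}
Suppose that $w$ has finite $C^{1/2}$ seminorm on $\bbR^n$, and is a
viscosity solution of \nn{limit} outside one point. Then $w$ is constant.
\end{lem}

{\bf Proof}: We first remove the point, which we take to be $0$. Suppose
that $w-\phi$ has a strict local minimum at $0$, and put
$\phi_a=\phi+a|z|^{1/8}$ with $a>0$ small. As $w$ is $C^{1/2}$, the
function $w-\phi_a$ has a local minimum at some $z_a\ne0$, with $z_a\to0$
as $a\to0$. By \nn{barrier}, $\cA_\e[\phi_a]-\cA_\e[\phi]$ at $z_a$ lies
in $a|z_a|^{1/8-2}(\Sigma+o(1))\subset\G_k$. Thus
$\cA_\e[\phi]\notin\G_k$ at $z_a$, and so also at $0$. A maximum is
treated in the same way, using $\phi-a|z|^{1/8}$.

If $\e>0$ then $u=\e w$ solves the conformally invariant equation
$\cA_1[u]\in\partial\G_k$. Continuous viscosity solutions of this
equation are locally Lipschitz \cite{LNW}, and locally Lipschitz entire
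solutions are constant \cite{Li}.

Let $\e=0$. On a ball of radius $\ell$, let $f$ be the smooth $k$-convex
solution of $\s_k(D^2f)=a$ with smooth boundary values within $a$ of $w$
\cite{CNS}. Using $f$ and $f-Ca^{1/k}|z|^2$ as test functions, we see that
$f\to w$ uniformly as $a\to0$. The interior gradient estimate for this
equation \cite{Tr} gives $|Df|\le C(n)\ell^{-1}\osc f$ on the ball of
half the radius. So there $w$ has Lipschitz constant $O(\ell^{-1/2})$. Let
$\ell\to\infty$.$\qquad\square$

For $k$-convex $f$ and $m\le k$, the {\em Hessian measure} $\mu_m[f]$
extends $\s_m(D^2f)\,dz$. It is weakly continuous under $L^1_{\rm loc}$
convergence of $k$-convex functions \cite{TW2}. If $f_1,f_2$ are
$k$-convex and continuous on a closed ball, with
$\mu_k[f_1]\ge\mu_k[f_2]$ inside and $f_1\le f_2$ on the boundary, then
$f_1\le f_2$ \cite{TW1}.

\begin{lem}\label{meas}
Let $w$ be continuous and $(k-1)$-convex, with $w+\frac L2|z|^2$
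$k$-convex for some $L$. Suppose that $\s_k(D^2w^\theta)\to0$ as
distributions when $\theta\to0$. Then $w$ is a viscosity solution of
\nn{limit} with $\e=0$.
\end{lem}

{\bf Proof}: We may write $\s_k(X)$ as a linear combination of the
$\s_m(X+LI)$, $m\le k$. This defines a weakly continuous signed measure
$\mu_k[f]$ for all $f$ such that $f+\frac L2|z|^2$ is $k$-convex. By
assumption $\mu_k[w]=0$.

As $w$ is 2-convex, $D^2w$ is a matrix valued measure. Let $X(z)$ be the
density of its absolutely continuous part. For almost every $z$, the
functions
$$
y\mapsto a^{-2}\big(w(z+ay)-w(z)-aDw(z)\cdot y\big)
$$
converge in $L^1_{\rm loc}$ to $\frac12X(z)(y,y)$ as $a\to0$; see the
proof of Aleksandrov's theorem in \cite[\S6.4]{EG}. All of them have
$\mu_k=0$, with the same $L$. Hence $\s_k(X(z))=0$. Since
$X(z)\in\oG_{k-1}$, this gives $X(z)\in\oG_k$. The singular part of $D^2w$
is that of $D^2w+LI$, so it too takes values in $\oG_k$. Thus $w$ is
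$k$-convex.

Finally, suppose that $w-\phi$ has a strict local minimum $0$ at a point
where $D^2\phi\in\G_k$. Then $\phi+a$ and $w$ violate the comparison
principle on a small ball, for small $a>0$.$\qquad\square$

\subsection{The main construction}\label{main}

Let $g_0$ be as in Theorem \ref{all}. We begin with a conformal change
which makes $\P$ dominate the $\Om{l}$ on a small open set.

\begin{lem}\label{prep}
For each $\eta_0>0$ there is an admissible metric in $[g_0]$, with $\cF$
arbitrarily close to $\cF(g_0)$, for which
\begin{equation}\label{dom}
|H^{-1}\P-I|+\sum_{l\le k-2}H^{-l-1}|\Om{l}|<\eta_0
\end{equation}
on some nonempty open set $U$, with $H\ge1$ a constant.
\end{lem}

{\bf Proof}: There is a point $p$ at which the data
$(\P+tI,\Om1,\dots,\Om{k-2})$ are admissible for all $t\ge0$. This is
clear if the $\Om{l}$ vanish at $p$. If $k=3$ then any point will do,
because $\P+tI\in\G_2$, $\partial_tT=(n-2)T_1(\P+tI)>0$ and
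$\partial_tF_3=\tr T$.

Fix $H$ large. Choose a smooth $\psi:[0,\infty)\to[0,H]$, equal to $H$
near $0$ and to $0$ on $[1,\infty)$, with $\sup|t\psi'(t)|$ small. In
normal coordinates at $p$ let $u$ be radial, zero for $|x|\ge a$, with
$u'(t)=t\psi(t/a)$. As $a\to0$ we have $u\to0$ in $C^1$, and for
$|x|\le a$,
$$
A=\P(p)+\psi I+O(\sup|t\psi'|)+o(1),\qquad
\wh\Omega^{(l)}=\Om{l}(p)+o(1).
$$
So $e^{-2u}g_0$ is admissible and satisfies \nn{dom} near $p$. Its $v_k$
stays bounded as $a\to0$, and hence $\cF$ tends to
$\cF(g_0)$.$\qquad\square$

The convex hull $\Sigma'$ of $\Sigma\cup\{I\}$ is a compact subset of
$\G_k$. Fix $\eta_0$ so small that all data within $2\eta_0$ of
$\Sigma'\times\{0\}$ are admissible. Multiplication by a fixed conformal
factor preserves the topologies in Theorem \ref{all}, so we may assume
that $g_0$ itself satisfies \nn{dom}.

The construction depends on one parameter $r\to0$. From now on $o(1)$
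refers to this limit, and $c,C$ are positive constants independent of
$r$. Put
$$
K=r^{-7/4},\qquad\d=e^{-1/r},\qquad R=|\log r|^{-1},\qquad
N=\lfloor R^{-1}\rfloor.
$$
In a fixed compact subset of $U$ choose $N$ disjoint $g_0$-balls
$B_R(p_i)$, and use $g_0$-normal coordinates $x$ on each. Let $\chi$ be a
cut-off function supported in the unit ball, and equal to 1 on the ball
of radius $\frac12$. Define $h$ to be
$$
h=K^{k-1}\d^{2k-2}\chi(x/r)\cos(x_n/\d)\,Z,\qquad Z:=dx_1^2-dx_2^2,
$$
on each $B_r(p_i)$, and zero elsewhere. Let $\cU_r$ be the set of smooth
metrics at $C^{2k-2}$ distance less than $r$ from $g_0+h$. All estimates
below are uniform in $g\in\cU_r$.

Clearly $g\to g_0$ in $C^{2k-3,\alpha}$, and in particular in $C^3$. So
every coefficient in \nn{trans}, for $l\le k-2$, converges uniformly,
with the one exception of $\Om{k-2}(g)$. That tensor is linear in the
derivatives of $g$ of order $2k-2$. Since $Z$ is trace-free and
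annihilates $\partial_n$, we obtain
$$
-\tfrac2{k!}\Om{k-2}(g)=-\tfrac2{k!}\Om{k-2}(g_0)+G+o(1),
$$
where $G$ vanishes outside the balls $B_r(p_i)$, and inside them
\begin{equation}\label{G}
G=K^{k-1}\big(c_0\chi(x/r)\cos(x_n/\d)\,Z+o(1)\big),\qquad c_0\ne0.
\end{equation}

\begin{propo}\label{adm}
For small $r$, the class of each $g\in\cU_r$ contains an admissible
metric with $\cF=\cF(g_0)+o(1)$.
\end{propo}

{\bf Proof}: With $\varrho=(r^2+|x|^2)^{1/2}$, put
$$
u=r^{1/16}\varrho^{1/8}\chi(x/R),\qquad\nu=r^{1/16}\varrho^{1/8-2}
$$
on each $B_R(p_i)$, and $u=0$ elsewhere. Outside the balls
$B_{R/2}(p_i)$ we have $u\to0$ in $C^2$ and $g\to g_0$ in $C^{2k-2}$, so
there $e^{-2u}g$ is admissible. Inside them $|du|+|du|^2=o(\nu)$, and on
$B_r(p_i)$ also $K=o(\nu)$. By \nn{trans}, \nn{barrier} and \nn{dom}, the
data
$$
(H+\nu)^{-1}A,\qquad(H+\nu)^{-l-1}\wh\Omega^{(l)}\quad(1\le l\le k-2)
$$
lie within $\eta_0+o(1)$ of $\Sigma'\times\{0\}$. So they are admissible.
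Finally $u\to0$ uniformly and, since $n\ge2k$, the balls contribute to
$\int v_k\,dv$ at most
$$
CN\int_{|x|<R}(H+\nu)^k\,dx\le CN(R^n+r^{k/16})=o(1).\qquad\square
$$

We turn to the restrictions on an arbitrary weakly admissible metric.

\begin{propo}\label{ineq}
Let $r$ be small and $g\in\cU_r$. Suppose that $\wh g=e^{-2u}g$ is weakly
admissible, with $v_k(\wh g)\le1$. Put $q=(1+|du|^2)^{1-1/k}$, and let
${\bf1}$ be the indicator function of $\bigcup B_r(p_i)$. Then
\begin{gather}
|\s_k(A)+\langle G,A\rangle|\le e^{-2ku}
+C\sum_{m\le k-2}q^{k-m}|[A]_m|,\label{eqn}\\
\l_{k-1}(A)\ge-Cq,\qquad|\l_k(A)|\le C(q+K{\bf1}+e^{-2u}),\label{lam}\\
\Delta u+C\ge|A|+|du|^2+1,\label{sub}
\end{gather}
and for every $i$,
\begin{equation}\label{osc}
\osc_{B_{2r}(p_i)}u\ge c\,r^{1/4}.
\end{equation}
\end{propo}

{\bf Proof}: By \nn{trans}, each $\wh\Omega^{(l)}$ is $O(q^{l+1})$, apart
from the contribution of $G$ when $l=k-2$. By Lemma \ref{struct}, $G$
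enters only $F_k$, and only through $\langle G,A\rangle$. This gives
\nn{eqn}, and Lemma \ref{cone}(ii) gives \nn{lam}. Since $F_1=\s_1$ and
$F_2=\s_2$ are nonnegative, we have
$|A|\le\tr A=\tr\P+\Delta u-\frac{n-2}2|du|^2$. This implies \nn{sub}.

Ellipticity is used only for \nn{osc}. We have
$$
0\le\partial F_k/\partial A=G+O\big((|A|+q)^{k-1}\big).
$$
By \nn{G}, on a subset of $B_r(p_i)$ of measure at least $cr^n$ the
tensor $G$ has an eigenvalue below $-cK^{k-1}$. On that set
$\Delta u+C\ge cK$ by \nn{sub}, while $\Delta u+C\ge0$ everywhere.
Integrating against a cut-off function supported in $B_{2r}(p_i)$, we
find that $cKr^n\le Cr^n+Cr^{n-2}\osc u$.$\qquad\square$

\subsection{The blow-up argument}\label{blow}

We now show that \nn{osc} is incompatible with a bound on the volume.

{\bf Proof of Theorem \ref{all}}: By Proposition \ref{adm}, it is enough
to prove (ii) for all $g\in\cU_r$ when $r$ is small. Suppose that this
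fails. After scaling, we obtain a sequence $r\to0$ and weakly admissible
metrics $\wh g=e^{-2u}g$, with $g\in\cU_r$, $v_k(\wh g)\le1$ and
$\Vol(\wh g)\le C$. We pass to subsequences without comment. Since
$N\to\infty$, one of the balls $B_R=B_R(p_i)$ has
\begin{equation}\label{small}
\int_{B_R}e^{-nu}\,dx\to0.
\end{equation}

{\em Step 1: rescaling.} Let $d(x)=R-|x|$, and
$$
\Theta=\sup\Big\{d(x)^{1/2}\,\frac{|u(x)-u(y)|}{|x-y|^{1/2}}\ \Big|\
x\in B_R,\ 0<|x-y|\le\tfrac12d(x)\Big\}.
$$
By \nn{osc}, $\Theta\ge cR^{1/2}r^{-1/4}\to\infty$. Choose $x_0,y_0$ at
which the quotient is at least $\Theta/2$, and put
$$
d=d(x_0),\qquad s=|x_0-y_0|,\qquad\e=|u(x_0)-u(y_0)|,
$$
$$
w(z)=\e^{-1}\big(u(x_0+sz)-u(x_0)\big).
$$
On the ball $|z|\le3d/(4s)$, whose radius is at least $3/2$, the
$C^{1/2}$ seminorm of $w$ is at most $C$. Also $w(0)=0$, and $|w|=1$ at
some unit vector. By the Arzel\`a-Ascoli theorem,
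$\int_{|z|<5/4}|Dw|^2\ge c$. On the other hand, integrating \nn{sub}
against the square of a cut-off function gives
$\e^2\int_{|z|<5/4}|Dw|^2\le C$. Thus $\e$ is bounded, and we may assume
that $\e\to\e_\infty\ge0$.

The choice of $x_0,y_0$ gives
\begin{equation}\label{scales}
s/\e^2\le4d/\Theta^2\le Cr^{1/2}.
\end{equation}
In particular $s/d\to0$. So $w$ converges locally uniformly to a {\em
nonconstant} function $w_\infty$ on $\bbR^n$, with finite $C^{1/2}$
seminorm. We will contradict Lemma \ref{liou}.

Let $\gamma$ be the metric $s^{-2}g$ in the coordinates $z$. It tends to
the Euclidean metric in $C^3_{\rm loc}$, and its curvature and Cotton
tensors are $O(s^2)$. Put $\tau=s^2/\e$ and $\kappa=\tau K$. By
\nn{scales},
$$
\tau\to0,\qquad\kappa\le C(s/r)^{3/2}.
$$
In terms of $\gamma$, the matrix $\wt A:=\tau A$ is
$$
\wt A=\nd^2w+\e\big(dw\otimes dw-\tfrac12|dw|^2I\big)+O(\tau).
$$
On the ball of radius $s/\e^2=o(d)$ about $x_0$ the oscillation of $u$ is
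bounded. So \nn{small} shows that $s\e^{-2}e^{-u(x_0)}\to0$. Hence,
locally uniformly in $z$,
\begin{equation}\label{errors}
\tau e^{-2u}=\e^3(s\e^{-2}e^{-u})^2\to0,\qquad
\tau q\le\tau^{1/k}(1+\e|dw|^2).
\end{equation}

Suppose that $\kappa\to0$, or that $s/r\to\infty$. Then $\kappa{\bf1}\to0$
locally uniformly outside at most one point. Multiply \nn{lam} by $\tau$,
and evaluate at extrema of $w-\phi$ for a test function $\phi$. At such
points $dw$ is bounded. It follows that, outside one point, $w_\infty$ is
a viscosity solution of \nn{limit} with parameter $\e_\infty$. This
contradicts Lemma \ref{liou}.

In the remaining case the blow-up sees the wave:
\begin{equation}\label{case}
c\le s/r\le C,\qquad c\le\kappa\le C,\qquad
cr^{1/4}\le\e\le Cr^{1/4}.
\end{equation}
Now $\e_\infty=0$. The same use of \nn{lam} shows that $w_\infty$ is
$(k-1)$-convex, and that $w_\infty+C|z|^2$ is $k$-convex. By Lemmas
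\ref{liou} and \ref{meas}, it remains to prove that
\begin{equation}\label{goal}
\lim_{\theta\to0}\int\phi\,\s_k(D^2w_\infty^\theta)\,dz=0
\qquad\mbox{for all }\phi\in C_c^\infty(\bbR^n).
\end{equation}

{\em Step 2: mass bounds.} Fix $\phi$, and a ball $B$ containing its
support. For a function $V$ on $B$, and a large constant $L$, put
$$
S=\nd^2V+LI,\qquad\zeta=1+\tfrac14\e|dV|^2,\qquad f=1+\e V.
$$
Let $\cK$ be the set of smooth $V$ with $|V|\le L$ and
$\l_k(S)\ge\zeta$. It is convex. The Schouten tensor of $f^{-2}\gamma$ is
$\e\wt A[V]$, where
\begin{equation}\label{AV}
\wt A[V]=f^{-1}\nd^2V-\tfrac12\e f^{-2}|dV|^2I+O(\tau).
\end{equation}
For $V_1=(e^{\e w}-1)/\e$ we have $\wt A[V_1]=\wt A$, and
$V_1\to w_\infty$ uniformly on $B$. Put also $V_0=w_\infty^\theta$. By
\nn{lam}, \nn{errors} and \nn{AV}, we can choose $L$, independently of
$r$ and of $\theta\le1$, so that for each $\theta$ both $V_0$ and $V_1$
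lie in $\cK$ when $r$ is small.

Let $V\in\cK$. Since $\wt A[V]=f^{-1}S+O(\zeta)$, Lemma \ref{cone}(i)
gives
\begin{equation}\label{point}
\begin{gathered}
\zeta\s_{m-1}(S)\le C\s_m(S)\quad(m\le k),\\
|[\wt A[V]]_m|\le C\s_m(S)\quad(m<k),\qquad
|\s_k(\wt A[V])|\le C\s_k(S).
\end{gathered}
\end{equation}
For a cut-off function $\psi\ge0$ and $X=T_{m-1}(S)$, two integrations by
parts yield
$$
m\int\psi\,\s_m(S)=\int\big(V\langle X,\nd^2\psi\rangle+L\psi\tr X
+\langle V\,d\psi-\psi\,dV,\Div X\rangle\big).
$$
Here $\Div X=0$ if $m=1$. Otherwise the Ricci identity gives
$|\Div X|\le Cs^2|dV|\s_{m-2}(S)$, and we note that
$s^2(1+|dV|^2)\le C\zeta$. So the integrand on the right is
$O(\s_{m-1}(S))$. By induction on $m$,
\begin{equation}\label{mass}
\int_{B'}\s_m(S)\le C(B',L)\qquad
\mbox{for }m\le k,\ B'\Subset B,\ V\in\cK.
\end{equation}
As $|S|\le\s_1(S)$, it follows that $\nd^2V$ is bounded in $L^1(B')$. So is
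$|dV|^2$, because $\Delta(V+L)^2\ge2|dV|^2-C$.

{\em Step 3: the wave averages out.} For $V\in\cK$ define
$$
\Phi(V)=\e^{-k}\int\phi\,\big(\s_k(\P)\,dv\big)_{f^{-2}\gamma}
=\int\phi\,f^{2k-n}\s_k(\wt A[V])\,dv_\gamma\,.
$$
Multiply \nn{eqn} by $\tau^k$. By \nn{errors}, \nn{point} and \nn{mass},
its right side then tends to $0$ in $L^1(B')$. By \nn{AV} and the last
two bounds of Step 2, $\wt A-D^2V_1\to0$ in $L^1(B')$. Using \nn{G}, and
writing $x=x_0+sz$, we conclude that
$$
\Phi(V_1)=-c_0\kappa^{k-1}\int\phi\,\chi(x/r)\cos(x_n/\d)\,
(\partial_{z_1}^2-\partial_{z_2}^2)V_1\,dz+o(1).
$$
Move the derivatives onto $\phi\chi(x/r)$; they do not fall on the cosine.
By \nn{case}, all $z$-derivatives of $\chi(x/r)$ are bounded. Since $V_1$
converges uniformly and $s/\d\to\infty$, the Riemann-Lebesgue lemma gives
\begin{equation}\label{avg}
\Phi(V_1)\to0.
\end{equation}

{\em Step 4: comparison with $V_0$.} For any metric, with
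$X=T_{k-1}(\P)$, the conformal variation of $\int\phi\,\s_k(\P)\,dv$ in
the direction $\w$ is
\begin{equation}\label{vary}
\int\big((n-2k)\phi\w\,\s_k(\P)-\w\langle X,\nd^2\phi\rangle
+\langle\phi\,d\w-\w\,d\phi,\Div X\rangle\big)\,dv.
\end{equation}
The one-form $\Div X$ is the obstruction of \cite{BG}; it is bilinear in
the Cotton tensor and $[\P]_{k-2}$. We apply \nn{vary} along the metrics
$f_t^{-2}\gamma$ given by $V_t=(1-t)V_0+tV_1\in\cK$, so that
$\w=-\e(V_1-V_0)/f_t$.

In these metrics the Hessian of $\phi$ is
$O(1+\e|dV_t|)=O(\zeta_t)$. By \nn{point} and \nn{mass}, the first two
terms of \nn{vary} therefore contribute at most
$C\e^k\sup_B|V_1-V_0|$, with $C$ independent of $\theta$.

For the third term fix $\theta$, and allow constants to depend on it.
Then $dV_0$ is bounded, and so $\e|dV_t|^2\le C\zeta_{1/2}$ for all $t$.
Thus $|\w|+|d\w|\le C(\e\zeta_{1/2})^{1/2}$. The Cotton tensor of
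$f_t^{-2}\gamma$ differs from that of $\gamma$ by a contraction of the
Weyl tensor with $d\log f_t$, so it is $O(s^2\zeta_{1/2}^{1/2})$. Also
$\s_{k-2}(S_t)\le\s_{k-2}(S_0+S_1)=2^{k-2}\s_{k-2}(S_{1/2})$. The third
term is therefore bounded by
$$
Cs^2\e^{k-3/2}\int_{\operatorname{supp}\phi}
\zeta_{1/2}\,\s_{k-2}(S_{1/2})\le Cs^2\e^{k-3/2},
$$
which is $o(\e^k)$ by \nn{case}.

Integrate in $t$, divide by $\e^k$, and let $r\to0$. In view of \nn{avg}
we obtain
$$
\Big|\int\phi\,\s_k(D^2w_\infty^\theta)\,dz\Big|
=\lim_{r\to0}|\Phi(V_0)|\le C\sup_B|w_\infty-w_\infty^\theta|.
$$
This proves \nn{goal}, and with it the theorem.$\qquad\square$

\subsection{The critical case, minimisers, and dimension 6}\label{last}

We now draw the consequences stated in the introduction.

{\bf Proof of Theorem \ref{crit}}: A positive Einstein metric is
admissible. Apply Theorem \ref{all} with $\eta=1$ and $E=\cF(g_0)+1$.
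Since $n=2k$, the functional $\cF$ is constant on $[g]$, and by (i) its
value lies in $(0,E)$. A metric $\wh g\in[g]$ with $v_k$ constant has
$\Vol(\wh g)\,v_k=\cF(\wh g)$. So its constant is positive, and by (ii)
it is not weakly admissible.

For $n=6$, Theorem \ref{all} applies to every admissible $g_0$. Suppose
that $\wh g\in[g]$ is a solution with $T$ everywhere definite. Write
$\wh g=e^{-2u}g_1$ with $g_1$ admissible. At a minimum of $u$ the
Schouten tensor of $\wh g$ lies in $\G_2$. As $\tr T=4\s_2(\P)$ never
vanishes, this holds everywhere, and $T>0$. So $\wh g$ is admissible,
which is a contradiction.$\qquad\square$

For $3\le k<n/2$, take $g_0$ to be the round metric on $\bbR P^n$, so
that $\cF(g_0)=2^{-2k/n}\cF(S^n)$. Apply Theorem \ref{all} with $\eta$
small and $E=\cF(S^n)$. By (i), the infimum of $\cF$ over the admissible
metrics in $[g]$ is less than $\cF(S^n)$. Admissibility is an open
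condition, so a minimiser would solve \nn{prescribe}, and this would
contradict (ii).

The failure of uniqueness can be seen explicitly. We use the familiar
reduction to an ordinary differential equation on a product with a
circle, as in \cite{V}. What is new in dimension 6 is that the Bach term
can make $v_3$ positive on such a product.

{\bf Proof of Theorem \ref{two}}: If $\P$ is parallel, then the Ricci
identity shows that the Bach tensor is $n\P^2-|\P|^2g$. For $n=6$, with
$\J=\tr\P$, Lemma \ref{struct} then gives
$$
6v_3=\J^3-4\J|\P|^2+8\tr(\P^3),\qquad
T=T_2(\P)+\P^2-\tfrac16|\P|^2g.
$$
Let $g$ be the product metric on $\bbR\times S^2\times S^3$ whose round
factors have Ricci eigenvalues $4+12a$ and $4-8a$. Then $\J=2$, and on
the three factors $\P$ has the eigenvalues $-\frac12$, $\frac12+3a$ and
$\frac12-2a$. Hence $|\P|^2=\frac32+30a^2$ and
$\tr(\P^3)=\frac12+45a^2+30a^3$, so that
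$$
v_1=2,\qquad v_2=\tfrac54-15a^2,\qquad v_3=20a^2(1+2a),
$$
$$
T={\rm diag}(\tfrac52,\tfrac12,\dots,\tfrac12)+O(a).
$$
Fix $a\ne0$ small. Then $g$ is admissible.

Let $u$ depend only on the coordinate $t$ of $\bbR$. Near $u=u'=0$, the
equation $v_3(e^{-2u}g)=v_3(g)$ takes the form $u''=\Psi(u,u')$, where
$\Psi$ is smooth and, by the symmetry $t\mapsto-t$, even in $u'$. Its
linearisation is
$$
T(dt,dt)\,u''+6v_3(g)\,u=0,
$$
and both coefficients are positive. So a solution with $u'(0)=0$ and
$u(0)\ne0$ small has a second zero of $u'$. By reflection it is periodic,
with some period $\ell$. It is also nonconstant and $C^2$ small.

On $(\bbR/\ell\mathbb Z)\times S^2\times S^3$ the metrics $g$ and
$e^{-2u}g$ are thus admissible, with the same positive constant $v_3$,
which we may scale to 1. They are not homothetic, since the norm of the
Weyl tensor is a nonzero constant for the first and is nonconstant for
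the second.$\qquad\square$

\end{document}
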